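# Packing it in: Minimax rates for Markovian statistics in every norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal rates for estimating the invariant law of a multidimensional Markov process have so far been found case by case, for particular dynamics, smoothness classes and losses. We give a general formula. For continuously observed, exponentially β-mixing jump diffusions with unknown drift and jump intensity, for every convex class of invariant densities and every seminorm, the minimax risk agrees up to a factor $\log^3T$ with the local packing bound from Fano's inequality. No reversibility, ellipticity, heat kernel bound or smoothness is assumed, and a logarithmic factor cannot be avoided. The result appears to be new even for independent observations. There it extends to arbitrary norms the theories of Le Cam and Birgé for the Hellinger loss and of Donoho and Liu for a single linear functional. The proof combines a convex parametrisation of Markov models with a chaining argument for posterior draws. As applications, we transfer rates from Gaussian white noise to Markov models, and we show that non-reversibility can change the minimax exponent without changing the heat kernel bound or the mixing coefficients.

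## 1 Introduction

How accurately can the invariant law of a Markov process be recovered from one trajectory, and which property of the process decides this? For reversible diffusions in dimension $d\ge3$, Dalalyan and Reiß [7] showed that a $\beta$-Hölder invariant density can be estimated from a continuous record of length $T$ at the rate $T^{-\beta/(2\beta+d-2)}$. This is faster than from independent data. Dexheimer, Strauch and Trottner [9] set out to free the theory from structural assumptions. They proved that exponential β-mixing and the heat kernel bound $p_t\lesssim t^{-d/2}$ give the same exponent in sup-norm for $\beta>2$, also adaptively and in the presence of jumps. Optimality is measured there against the reversible benchmark.

Minimax rates have also been studied for anisotropic Hölder classes [1], for a two-dimensional kinetic model [8] and for the Wasserstein loss [10]. Each of these works matches a particular estimator with a particular family of alternatives. They do not tell us the optimal rate for another process, class or loss. Asymptotic equivalence with a Gaussian model would do so, but the equivalence in [7] is local and requires reversibility and high smoothness.

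Part of the obstacle is present for independent data, where general formulas for the minimax rate are known in two situations. If the loss is the information distance of the model, the rate is determined by metric entropy (Le Cam [19], Birgé [3], Yang and Barron [28], Neykov [23]). If the model is convex and the target is one linear functional, the rate is determined by a modulus of continuity (Donoho and Liu [11], see also [16, 25]). For other norms there are near-optimal results for special families of sets and norms in Gaussian models [17]. The closest general result we know is that of Chen et al. [5]. It covers interactive problems and determines the sample complexity of convex models up to a polynomial gap, which is too coarse to identify a rate exponent.

We close this gap for estimation in norm, for both independent and Markovian data. Describe a stationary Markov process by $\theta=(\rho,j)$, where $\rho$ is its invariant density and $j$ is the flux generated by the unknown part of the dynamics. Put
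$$\Delta(\theta,\theta')=\int\frac{|\rho-\rho'|^2+|j-j'|^2}{\rho+\rho'} .$$
Let $\Theta$ be a convex set of such pairs, for instance all those with $\rho$ in a given convex class, and let $\|\cdot\|$ be any seminorm. With the entropy numbers $e_k$ defined below, set
$$\varepsilon(T)=\sup_{k\ge0}\ \sup_{m\in\Theta}\ e_k\big(\{\theta\in\Theta:\Delta(\theta,m)\le2^k/T\}\big).$$
Our main result, Theorem 4.1, states that under exponential β-mixing
$$c\,\varepsilon(T)\ \le\ \inf_{\hat\theta}\sup_{\theta\in\Theta}\mathbb E_\theta\|\hat\theta-\theta\|\ \le\ C(\log T)^3\,\varepsilon(T),\qquad T\ge2 .$$
The constants depend on neither $\Theta$ nor the seminorm. The left inequality is the classical packing argument. The new statement is the right inequality, which says that this argument always finds the correct exponent.

Section 2 introduces the model and shows that it is convex in the coordinates $(\rho,j)$. This idea is familiar from Markovian projection [13] and from the linear programming approach to ergodic control [18].

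Section 3 contains the main tool, a chaining bound for the minimax risk of a convex model (Theorem 3.2). Its proof compares the parameter with a draw from the posterior, and repeatedly compresses the linear functional that separates the two. Each step uses a pigeonhole argument on the chain rule for information, as in [28] and in the pinning lemma [22, 26].

Section 4 gives the Markov theorem, its adaptive version and examples. These include the jump diffusions of [9] as well as degenerate and pure jump processes.

The generality has a price. The estimator comes from a minimax theorem and is not explicit. For Hölder classes and elliptic dynamics, the specialised results above have sharper logarithmic factors. All proofs are given in the appendices.

**Basic notation.** We write $\mathrm{KL}$ for relative entropy, $\|P-Q\|_{\rm TV}=\sup_B|P(B)-Q(B)|$, and $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Thus $h^2\le\mathrm{KL}$ and $h^2\le2\|\cdot\|_{\rm TV}$. Entropy and mutual information are denoted by $H$ and $I$.

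Let $N_0=1$ and $N_k=2^{2^k}$ for $k\ge1$. For a subset $B$ of a seminormed space,
$$e_k(B)=\inf\{\delta>0: B\text{ can be covered by }N_k\text{ sets of diameter at most }\delta\}.$$
For a finitely supported probability measure $\pi$ on a convex parameter set, $\bar\pi$ is its barycentre and $P_\pi=\int P_\theta\,\pi(d\theta)$. Minimax risks are taken over all, possibly randomised, estimators with measurable losses.

## 2 Basic framework and information analysis of general Markov models

### 2.1 Convexity in density and flux

Let $E$ be $\mathbb R^d$ or the torus $\mathbb T^d$. We start from a reference equation
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\gamma(X_{t-})\,dZ_t \tag{2.1}$$
with locally bounded Borel coefficients. Here $W$ is a Brownian motion of dimension $d_1$, and $Z$ is an independent pure jump Lévy process with Lévy measure $\nu$ and compensated jump measure $\tilde N$. Either noise may be absent. We suppose that (2.1) has unique non-explosive weak solutions, which form a Borel right process $(\mathbb P^x_0)$ with generator $\mathcal L_0$.

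The dynamics are unknown on a Borel set $D\subset E$, which may be all of $E$. Let $\mathbb H=\mathbb R^{d_1}\oplus L^2(\nu)$, with norm $|\cdot|$. Fix $A\ge1$ and a closed convex set $U\subset\mathbb H$ containing $0$, whose elements $u=(u^c,u^d)$ satisfy
$$|u|\le A,\qquad A^{-1}\le1+u^d\le A .$$
A *tilt* is a Borel map $u:E\to U$ vanishing outside $D$. The set of tilts is $\mathcal U$. For bounded Borel $v:E\to\mathbb H$ put
$$M_t(v)=\int_0^tv^c(X_s)\cdot dW_s+\int_0^t\!\!\int v^d(X_{s-},z)\,\tilde N(ds,dz).$$
Let $\mathbb P^x_u$ have as its density process with respect to $\mathbb P^x_0$ the stochastic exponential $L^u$ of $M(u)$. Under $\mathbb P^x_u$, the Brownian motion acquires the drift $u^c(X_t)$, and jumps have intensity $(1+u^d(X_{t-},z))\nu(dz)$. The process is Markov, with semigroup $P_t^u$ and generator
$$\mathcal L_u\phi=\mathcal L_0\phi+\langle u,\mathsf D\phi\rangle,\qquad \mathsf D\phi(x)=\big(\sigma(x)^\top\nabla\phi(x),\ \phi(x+\gamma(x)\,\cdot)-\phi(x)\big). \tag{2.2}$$

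For $x\in D$ we assume that $\sigma(x)$ is injective, and that $z\mapsto x+\gamma(x)z\in E$ is injective on a set that carries $\nu$ and contains $0$. Then $M(v)$ is a functional of the path whenever $v$ vanishes outside $D$. The condition on $\gamma$ is not needed if the jump intensity is known, that is, if $u^d=0$ on $U$. Note that $d_1<d$ is allowed.

We use two standard consequences of Girsanov's theorem [15, Chapter III]. First, under $\mathbb P_u^x$,
$$M_t(v)-\int_0^t\langle v,u\rangle(X_s)\,ds\ \text{ is a martingale with predictable bracket at most }A\int_0^t|v|^2(X_s)\,ds. \tag{2.3}$$
Second, since $y\log(y/y')-y+y'\le(y-y')^2/y'$, the laws of the paths on $[0,t]$ satisfy
$$\mathrm{KL}(\mathbb P^x_u\,\|\,\mathbb P^x_{u'})\le A\,\mathbb E^x_u\int_0^t|u_s-u'_s|^2\,ds . \tag{2.4}$$
Here $u_s=u(X_{s-})$. The bound also holds for general predictable $U$-valued processes.

Our assumptions are the ergodicity and mixing conditions of [9], imposed uniformly. They are verified in Section 4.2.

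- **(𝒜0)** For each $u\in\mathcal U$ there is a unique invariant law $\mu_u$. It has a density $\rho_u$ with respect to a fixed σ-finite measure $\lambda$.
- **(𝒜β)** There are $\kappa,c_\kappa>0$ such that $\int\|P^u_t(x,\cdot)-\mu_u\|_{\rm TV}\,\mu_u(dx)\le c_\kappa e^{-\kappa t}$ for all $u\in\mathcal U$ and $t\ge0$.

The *flux* of a tilt is $j_u=u\rho_u$. We use the parameter set
$$\boldsymbol\Theta=\{(\rho_u,j_u):u\in\mathcal U\}\subset L^1(\lambda;\mathbb R\oplus\mathbb H).$$
By (2.4), $\theta=(\rho_u,j_u)$ determines the law $\mathbb P_\theta$ of the stationary process. Although $u\mapsto\rho_u$ is nonlinear, the following holds.

**Lemma 2.1.** *Under (𝒜0), the set $\boldsymbol\Theta$ is convex.*

Hence $\{\theta\in\boldsymbol\Theta:\rho\in\mathcal C\}$ is convex for every convex class $\mathcal C$. Examples are Hölder, Besov, anisotropic and mixed smoothness balls, monotone or concave densities, and mixture classes. Convex constraints on $j$ may be added.

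### 2.2 Information bounds

For $\theta=(\rho,j)$ and $\theta'=(\rho',j')$ in $\boldsymbol\Theta$ define, with $0/0=0$,
$$\Delta(\theta,\theta')=\int\frac{|\theta-\theta'|^2}{\rho+\rho'}\,d\lambda . \tag{2.5}$$
This is jointly convex because $(x,y)\mapsto|x|^2/y$ is. Let $P_\theta$ be the law of $(X_t)_{0\le t\le1}$ under $\mathbb P_\theta$.

**Proposition 2.2.** *Assume (𝒜0).*

*(i) If $\theta,\theta'$ correspond to the tilts $u,u'$ and $\Delta=\Delta(\theta,\theta')$, then*
$$\Delta\le4A^2,\qquad\|\mu_u-\mu_{u'}\|_{\rm TV}\le\sqrt{\Delta/2},\qquad\int|u-u'|^2\,d\mu_u\le8A^2\Delta .$$

*(ii) For finitely supported probability measures $\pi,\pi'$ on $\boldsymbol\Theta$,*
$$\Delta(\bar\pi,\bar\pi')\le12A^2\,h^2(P_\pi,P_{\pi'}).$$

Part (i) will give the lower bound. Part (ii) says that mixtures of Markov processes can be distinguished whenever their barycentres are far apart, and it will give the upper bound.

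## 3 Minimax bounds by local entropy

### 3.1 General framework

In this section $\Theta$ is any convex subset of a real vector space with a seminorm $\|\cdot\|$. Let $(P_\theta)_{\theta\in\Theta}$ be a dominated family of laws on a standard Borel space. We observe $n$ independent draws from $P_\theta$ and write
$$R_n=\inf_{\hat\theta}\sup_{\theta\in\Theta}\mathbb E_\theta\|\hat\theta-\theta\|.$$
Let $\Delta:\Theta^2\to[0,\infty)$ satisfy the following conditions.

- **(𝒞1)** For each $m\in\Theta$, the function $\Delta(\cdot,m)$ is convex and vanishes at $m$.
- **(𝒞2)** There is $c_0\ge1$ such that $\Delta(\bar\pi,\bar\pi')\le c_0h^2(P_\pi,P_{\pi'})$ for all finitely supported $\pi,\pi'$.

Put $B(m,r)=\{\theta\in\Theta:\Delta(\theta,m)\le r\}$ and, for real $n>0$,
$$\varepsilon_k(n)=\sup_{m\in\Theta}e_k\big(B(m,2^k/n)\big),\qquad\varepsilon(n)=\sup_{k\ge0}\varepsilon_k(n). \tag{3.1}$$
For $\Lambda\ge1$, the map $\theta\mapsto m+(\theta-m)/\Lambda$ sends $B(m,\Lambda r)$ into $B(m,r)$ by (𝒞1). Therefore
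$$e_k(B(m,\Lambda r))\le\Lambda\,e_k(B(m,r)),\qquad\varepsilon_k(n/\Lambda)\le\Lambda\,\varepsilon_k(n). \tag{3.2}$$

The lower bound is classical, see [27, Chapter 2]. We need it in the following form, which holds for any experiment.

**Lemma 3.1.** *Let $B\subset\Theta$ and $k\ge0$. Suppose there are laws $Q$ and $(Q_\theta)_{\theta\in B}$ such that $\mathrm{KL}(Q_\theta\|Q)\le2^k/10$, and $Q_\theta$ is within total variation distance $1/8$ of the law of the data under $\theta$. Then the minimax risk is at least $e_k(B)/32$.*

The converse is the central result of the paper.

**Theorem 3.2.** *Assume (𝒞1) and (𝒞2). For every $K\ge0$ and all positive integers $n_0,\dots,n_K$ with sum at most $n$,*
$$R_n\le172\,c_0\sum_{k=0}^K\varepsilon_k(n_k)+5\,e_{K+1}(\Theta). \tag{3.3}$$
*The last term can be dropped if $\Theta$ is bounded and the seminorm is a maximum of at most $N_{K+1}^2$ linear functionals.*

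*In particular, if $\Delta\le\bar\Delta$ for some $\bar\Delta\ge1$, then*
$$R_n\le C(c_0,\bar\Delta)\,(\log n)^2\,\varepsilon(n),\qquad n\ge2. \tag{3.4}$$
*These bounds remain valid if only estimators with finitely many values, all in $\Theta$, are admitted.*

### 3.2 Density estimation and Gaussian white noise

**Corollary 3.3.** *Let $n\ge2$ and let $\|\cdot\|$ be any seminorm.*

*(i) Let $\Theta$ be a convex set of densities with respect to a probability measure, all bounded by $\mathsf M$, and take $\Delta=h^2$. With universal constants,*
$$\frac{c\,\varepsilon(n)}{\log(\mathsf Mn)}\le R_n\le C(\log n)^2\varepsilon(n).$$

*(ii) Let $\Theta$ be a convex subset of the ball of radius $\mathsf M$ in a separable Hilbert space, and let $\Delta$ be the squared distance. For the white noise model $Y=\theta+n^{-1/2}\dot W$,*
$$c\,\varepsilon(n)\le R_n\le C(\mathsf M)(\log n)^2\varepsilon(n).$$

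**Remark 3.4.** (a) The lower bound is a supremum over scales and the upper bound is a sum over the same scales. For an unconstrained Gaussian mean, these correspond to the dual Sudakov and Dudley bounds for the norm of a Gaussian vector [24, Chapter 5].

(b) Often (3.3) loses only a constant. For one linear functional, $K=0$ gives $R_n\le172c_0\varepsilon_0(n)$, which is the bound of Donoho and Liu. Suppose instead that $\Delta$ is bounded and that $\varepsilon_k(n)$ decays geometrically on both sides of some $k^*$. Then $K\asymp\log n$ and $n_k\asymp n/(1+|k-k^*|)^2$ give $R_n\lesssim\varepsilon(n)$.

(c) Convexity is essential. In the Gaussian model, take the $s$-sparse vectors in $\mathbb R^{s^2}$ and the seminorm $|\sum_i\theta_i|$. Then $\varepsilon(n)\lesssim\sqrt{s/n}$ by Cauchy–Schwarz, whereas the risk is of order $s/\sqrt n$ [6].

## 4 Minimax and adaptive estimation of the stationary law of general Markov processes

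### 4.1 General framework

We return to Section 2 and observe $(X_t)_{0\le t\le T}$ under $\mathbb P_\theta$. For a convex set $\Theta\subset\boldsymbol\Theta$ and a seminorm on its linear span, let $R_T(\Theta)$ be the minimax risk. Define $\varepsilon(T;\Theta)$ by (3.1), with $\Delta$ from (2.5). Invariant density estimation corresponds to seminorms that depend only on $\rho$.

**Theorem 4.1.** *Assume (𝒜0) and (𝒜β). There are constants $c,C,T_0>0$, depending only on $A$, $\kappa$ and $c_\kappa$, such that the following holds for every seminorm.*

*(i) For every convex $\Theta\subset\boldsymbol\Theta$ and every $T\ge2$,*
$$c\,\varepsilon(T;\Theta)\le R_T(\Theta)\le C(\log T)^3\,\varepsilon(T;\Theta).$$

*(ii) Let $T\ge T_0$, and let $\Theta_1\subset\dots\subset\Theta_J\subset\boldsymbol\Theta$ be convex with $J\le T$. There is one estimator $\hat\theta$ such that, for all $i\le J$ and $\theta\in\Theta_i$,*
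$$\mathbb P_\theta\big(\|\hat\theta-\theta\|>C(\log T)^4\varepsilon(T;\Theta_i)\big)\le1/T .$$

Without its flux term, $\Delta$ is equivalent to the squared Hellinger distance between the invariant laws. By Corollary 3.3(i), that distance governs independent sampling. For bounded convex classes of densities, this answers a question emphasised in [9]. A continuous record improves on independent sampling by a power of $T$ exactly when the flux term reduces $\varepsilon(T)$ by a power of $T$.

Since the same formula governs the Gaussian model, rates can be transferred without any smoothness assumption.

**Corollary 4.2.** *In Theorem 4.1(i), suppose that $\rho_*\le\rho\le1/\rho_*$ for all $(\rho,j)\in\Theta$ and some $\rho_*>0$. Consider the white noise model $Y=\theta+T^{-1/2}\dot W$, $\theta\in\Theta$, in $L^2(\lambda;\mathbb R\oplus\mathbb H)$. For every seminorm, its minimax risk and $R_T(\Theta)$ differ by a factor of at most $C(\log T)^3$, where $C$ now also depends on $\rho_*$.*

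The power of the logarithm in Theorem 4.1(i) may not be optimal, but it cannot be smaller than one.

**Proposition 4.3.** *Take Brownian motion on $\mathbb T^2$ as the reference process, $D=\mathbb T^2$, and the unit disc as $U$. There is $c>0$ such that, for each $T\ge2$, some convex $\Theta\subset\boldsymbol\Theta$ and some seminorm satisfy*
$$R_T(\Theta)\ge c\,(\log T)\,\varepsilon(T;\Theta)>0 .$$

### 4.2 Example: Non-reversible and degenerate jump diffusions

It suffices to check the usual Lyapunov criterion for the reference process alone.

- **(𝒥1)** There is $V\in C^2(E)$ with $V\ge1$ and compact sublevel sets, such that $x\mapsto\int_{|z|>1}V(x+\gamma(x)z)\,\nu(dz)$ is locally bounded and $\mathcal L_0V\le-c_1V+c_2$ for some $c_1,c_2>0$.
- **(𝒥2)** For each compact $S$ there is $t>0$ with $\sup_{x,y\in S}\|P^0_t(x,\cdot)-P_t^0(y,\cdot)\|_{\rm TV}<1$.

**Proposition 4.4.** *If $D$ is bounded, then (𝒥1) and (𝒥2) imply (𝒜0), with $\lambda=\mu_0$, and (𝒜β).*

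These conditions hold for the exponentially ergodic Ornstein–Uhlenbeck processes and for the jump diffusions in [9, Sections 4.2 and 4.3]. They also hold for the kinetic Langevin equations of [21], which violate the bound $p_t\lesssim t^{-d/2}$.

### 4.3 Example: Perturbed Lévy processes on the torus

In this example the flux can be eliminated, which leaves an explicit Gaussian model for $\rho$. Let $E=D=\mathbb T^d$. Let $b$ and $\sigma$ be constant, $\gamma$ the identity, and $\nu$ carried by $(-\frac12,\frac12]^d$. The tilted processes have state-dependent drift and jump intensity.

For $l\in\mathbb Z^d$ put $\chi_l(x)=e^{2\pi il\cdot x}$ and $\hat g(l)=\int g\chi_l\,dx$. Then $\mathcal L_0\chi_l=-\psi(l)\chi_l$, where $\psi$ is the Lévy exponent. Moreover, $\mathsf D\chi_l=\chi_lq_l$ with
$$q_l=(2\pi i\sigma^\top l,\ \chi_l-1),\qquad|q_l|^2=2\operatorname{Re}\psi(l).$$
By (2.2), every $(\rho,j)\in\boldsymbol\Theta$ satisfies the linear equations
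$$\psi(l)\hat\rho(l)=q_l\cdot\hat j(l),\qquad l\in\mathbb Z^d, \tag{4.1}$$
where the dot is the complex bilinear extension of the inner product of $\mathbb H$. Set
$$\varsigma_l^2=2\operatorname{Re}\frac1{\psi(l)},\qquad\|g\|_\psi^2=\sum_{l\ne0}\varsigma_l^{-2}|\hat g(l)|^2 .$$
We impose two conditions.

- **(ℒ1)** $P_1^0(0,\cdot)$ dominates a positive multiple of Lebesgue measure.
- **(ℒ2)** $\mathcal C$ is a convex class of Lebesgue densities with values in $[\rho_*,1/\rho_*]$. For each $\rho\in\mathcal C$ there is a solution $j_\rho$ of (4.1) with $j_\rho/\rho\in\mathcal U$, and $\|j_\rho-j_{\rho'}\|_2\le C_0\|\rho-\rho'\|_\psi$ for all $\rho,\rho'\in\mathcal C$.

**Theorem 4.5.** *Assume (ℒ1) and (ℒ2). For every seminorm of $\rho$, the minimax risk over all tilts with $\rho_u\in\mathcal C$ agrees, up to a factor $C(\log T)^3$, with the minimax risk in the model*
$$Y_l=\hat\rho(l)+T^{-1/2}\varsigma_l\zeta_l,\qquad l\ne0,\quad\rho\in\mathcal C. \tag{4.2}$$
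*Here the $\zeta_l$ are standard complex Gaussian variables, independent except that $\zeta_{-l}=\bar\zeta_l$. The assumptions hold in the following two cases.*

*(i) The matrix $\sigma$ is invertible and $\nu$ is arbitrary. The class $\mathcal C$ is any convex class of uniformly Lipschitz densities bounded away from zero, and $U$ contains a sufficiently large ball of $\mathbb R^d\oplus\{0\}$. In this case $\varsigma_l\asymp|l|^{-1}$.*

*(ii) The dimension is $d\ge2$, there is no Brownian part, and $Z$ is a wrapped isotropic $\alpha$-stable process with $0<\alpha<2$. Moreover, $U=\{u:|u|\le1,\ \|u^d\|_\infty\le\frac12\}$, and $\mathcal C$ consists of the densities with $\sum_l|l|^{2\beta}|\hat\rho(l)|^2\le\mathsf L^2$, where $\beta>1+d/2$ and $\mathsf L>0$ is small. In this case the minimax $L^2$-risk is, up to logarithmic factors,*
$$T^{-\beta/(2\beta+d-a)},\qquad a=\begin{cases}\alpha,&b=0,\\ \alpha\vee1,&b\ne0.\end{cases}$$

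**Remark 4.6.** (a) In case (i), the noise in (4.2) is comparable to a Gaussian free field. The effective dimension $d-2$ in [7, 9] reflects the relation $\sum_{0<|l|\le N}\varsigma_l^2\asymp N^{d-2}$ for $d\ge3$. In this model the robustness to jumps and non-reversibility found in [9] therefore holds for every such class and every norm.

(b) In case (ii), the drift $b$ only translates the transition densities of the reference process. It changes neither their suprema nor the mixing coefficients. For $\alpha<1$ it nevertheless improves the minimax exponent. Heat kernel bounds and mixing thus do not determine the optimal rate in general.

## A Proofs for Section 2

**Proof of Lemma 2.1.** Let $\theta_i=(\rho_i,u_i\rho_i)$ for $i=1,2$, and let $a_1,a_2\ge0$ have sum one. Put
$$\rho=\sum_ia_i\rho_i,\qquad w_i=a_i\rho_i/\rho,\qquad u=\sum_iw_iu_i,$$
with $w_i=a_i$ where $\rho=0$. Then $u\in\mathcal U$ and $(\rho,u\rho)=\sum_ia_i\theta_i$. By uniqueness in (𝒜0), it suffices to show that $\mu=\rho\lambda$ is invariant for $P^u_t$.

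The mixture $Q=\sum_ia_i\mathbb P_{\theta_i}$ is stationary with marginal $\mu$. Its density process with respect to $\mathbb P^\mu_0$ is $\sum_iw_i(X_0)L^{u_i}_t$. This is the stochastic exponential associated with the predictable tilt
$$\bar u_t=\sum_ip_i(t-)u_i(X_{t-}),\qquad p_i(t)=\frac{w_i(X_0)L_t^{u_i}}{\sum_{i'}w_{i'}(X_0)L_t^{u_{i'}}} .$$
As $t\downarrow0$, we have $p_i(t)\to w_i(X_0)$. For every Borel map $g$ into a separable metric space, stationarity, right-continuity and Lusin's theorem give $g(X_t)\to g(X_0)$ in $Q$-probability. Hence $\bar u_t-u(X_t)\to0$ boundedly in probability. By (2.4), the relative entropy of $Q$ with respect to $\mathbb P^\mu_u$ on $[0,\eta]$ is $o(\eta)$.

Fix $t>0$. Start from $\mu$ and concatenate $N$ paths of length $t/N$, each drawn from $Q$ conditioned to start at the current endpoint. Every endpoint has law $\mu$. By the chain rule, the relative entropy of the concatenation with respect to $\mathbb P^\mu_u$ on $[0,t]$ is $N\cdot o(t/N)$, which tends to zero. Pinsker's inequality gives $\mu P_t^u=\mu$. ∎

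**Proof of Proposition 2.2.** (i) We have $|\theta-\theta'|^2\le(1+A^2)(\rho+\rho')^2$, which gives the first bound. The second follows from Cauchy–Schwarz. For the third, the identity
$$(u-u')(\rho+\rho')=2(j-j')-(u+u')(\rho-\rho')$$
gives $|u-u'|^2(\rho+\rho')^2\le8A^2|\theta-\theta'|^2$. Divide by $\rho+\rho'$ and integrate.

(ii) Write $\bar\pi=(\rho,j)$, $\bar\pi'=(\rho',j')$ and $\Delta=\Delta(\bar\pi,\bar\pi')$. Define the bounded field $(g,v)=(\bar\pi-\bar\pi')/(\rho+\rho')$ and the statistic $S=g(X_0)+M_1(v)$. For $\theta=(\rho_u,j_u)$, stationarity and (2.3) give
$$\mathbb E_\theta S=\int\big(g\rho_u+\langle v,j_u\rangle\big)\,d\lambda,\qquad\mathbb E_\theta S^2\le6A^2\int(g^2+|v|^2)\rho_u\,d\lambda .$$
Both right-hand sides are linear in $\theta$. Consequently,
$$\int S\,d(P_\pi-P_{\pi'})=\Delta,\qquad\int S^2\,d(P_\pi+P_{\pi'})\le6A^2\Delta .$$
By Cauchy–Schwarz,
$$\Delta^2\le2h^2(P_\pi,P_{\pi'})\int S^2\,d(P_\pi+P_{\pi'})\le12A^2\Delta\,h^2(P_\pi,P_{\pi'}).\qquad∎$$

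## B Proofs for Section 3

**Proof of Lemma 3.1.** Let $0<\delta<e_k(B)$. Then $B$ contains $M=N_k+1$ points $\theta_i$ at mutual distance greater than $\delta/2$. Otherwise $N_k$ balls of radius $\delta/2$ would cover it.

For any estimator, the events $G_i=\{\|\hat\theta-\theta_i\|\le\delta/4\}$ are disjoint. Put $p=M^{-1}\sum_iQ_{\theta_i}(G_i)$ and $q=M^{-1}\sum_iQ(G_i)\le1/M$. By data processing and convexity, the binary relative entropy satisfies $\mathrm{kl}(p,q)\le2^k/10$. On the other hand,
$$\mathrm{kl}(3/4,1/M)\ge\tfrac16\log M>2^k/10 .$$
Thus $p\le3/4$. For some $i$, the complement of $G_i$ therefore has probability at least $1/8$ under the law of the data at $\theta_i$. The risk at $\theta_i$ is at least $\delta/32$. ∎

We prepare the proof of Theorem 3.2 with two lemmas. Let $\mathcal F$ be the set of linear functionals $f$ with $|f|\le\|\cdot\|$.

**Lemma B.1.** *If $\delta>e_k(B)$, there is a set $F\subset\mathcal F$ with $|F|\le N_k^2$ such that*
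$$\|a-a'\|\le\max_{f\in F}f(a-a')+4\delta,\qquad a,a'\in B .$$
*For $k=0$ one can take $F=\{0\}$.*

*Proof.* Cover $B$ by at most $N_k$ nonempty sets $B_i$ of diameter at most $\delta$, and pick $b_i\in B_i$. By the Hahn–Banach theorem there are $f_{il}\in\mathcal F$ with $f_{il}(b_i-b_l)=\|b_i-b_l\|$. Take $f_{ii}=0$. For $a\in B_i$ and $a'\in B_l$,
$$\|a-a'\|\le f_{il}(b_i-b_l)+2\delta\le f_{il}(a-a')+4\delta.\qquad∎$$

Fix a finitely supported prior. Draw $\theta$ from it, draw $\xi_1,\dots,\xi_n$ independently from $P_\theta$, and write $\xi^s=(\xi_1,\dots,\xi_s)$. Let $\theta'$ be drawn from the posterior, independently of $\theta$ given $\xi^n$. Then
$$(\theta',\xi^n)\ \text{ and }\ (\theta,\xi^n)\ \text{ have the same law.} \tag{B.1}$$
A *random functional* is a random variable on this probability space with finitely many values, all in $\mathcal F$. It may depend on $(\theta,\theta',\xi^n)$ in any way.

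The next lemma uses one block of data to halve the entropy bound for a random functional, while nearly preserving its ability to separate $\theta$ from $\theta'$.

**Lemma B.2.** *Let $k\ge0$, $t+n_k\le n$ and $\delta>\varepsilon_k(n_k)$. Let $f$ be a random functional with $H(f\mid\xi^t)\le2\log N_{k+1}$. Then there is a random functional $g$ with $H(g\mid\xi^{t+n_k})\le2\log N_k$ and*
$$\mathbb Ef(\theta-\theta')\le\mathbb Eg(\theta-\theta')+172\,c_0\delta .$$
*For $k=0$ one can take $g=0$.*

*Proof.* Put $r=2^k/n_k$ and note that $2\log N_{k+1}\le3\cdot2^k$.

*Step 1: choice of a time.* For $t\le s<t+n_k$ let
$$I_s=I(f;\xi_{s+1}\mid\xi^s),\qquad J_s=I(f;\xi_{s+1}\mid\theta,\xi^s),\qquad J_s'=I(f;\xi_{s+1}\mid\theta',\xi^s).$$
By the chain rule, each of the three sequences has sum at most $H(f\mid\xi^t)\le3\cdot2^k$. Hence there is a deterministic $s$ with
$$2I_s+J_s+J'_s\le12r. \tag{B.2}$$

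*Step 2: both conditional means are close to a centre determined by $\xi^s$.* Let $\mathcal G=\sigma(f,\xi^s)$. Denote by $\pi$, $\pi'$ and $Q$ the conditional laws of $\theta$, $\theta'$ and $\xi_{s+1}$ given $\mathcal G$. Let $\pi_s$ be the conditional law of $\theta$ given $\xi^s$.

Given $\xi^s$, the variable $\xi_{s+1}$ has law $P_{\pi_s}$. Thus
$$\mathbb E\,\mathrm{KL}(Q\|P_{\pi_s})=I_s .$$
Given $(\theta,\xi^s)$, it has law $P_\theta$. Thus $J_s=\mathbb E\,\mathrm{KL}(\operatorname{Law}(\xi_{s+1}\mid\theta,\mathcal G)\,\|\,P_\theta)$. Average both arguments over $\theta$, conditionally on $\mathcal G$, and use joint convexity of relative entropy. By (B.1), the same argument applies to $\theta'$. We obtain
$$\mathbb E\,\mathrm{KL}(Q\|P_\pi)\le J_s,\qquad\mathbb E\,\mathrm{KL}(Q\|P_{\pi'})\le J'_s .$$

The posterior $\pi_s$ lies in a finite-dimensional simplex. Round it to a point $\hat\pi$ of a finite grid so that $h^2(P_{\pi_s},P_{\hat\pi})\le r$. Let $m$ be the barycentre of $\hat\pi$. It is a function of $\xi^s$ with finitely many values in $\Theta$. Define
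$$\Lambda=1+\frac{c_0}r\big(h^2(P_\pi,P_{\hat\pi})+h^2(P_{\pi'},P_{\hat\pi})\big).$$
Apply the triangle inequality for $h$ through $Q$ and $P_{\pi_s}$. With $h^2\le\mathrm{KL}$ and (B.2), this gives
$$\mathbb E\Lambda\le1+\frac{3c_0}r\,(J_s+J_s'+2I_s+2r)\le43c_0 .$$

Put $a=\bar\pi=\mathbb E[\theta\mid\mathcal G]$ and $a'=\bar\pi'=\mathbb E[\theta'\mid\mathcal G]$. Both lie in $\Theta$ by convexity. By (𝒞2), both lie in $B(m,\Lambda r)$. By (𝒞1),
$$m+\frac{a-m}\Lambda\in B(m,r),\qquad m+\frac{a'-m}\Lambda\in B(m,r). \tag{B.3}$$

*Step 3: compression.* For each possible value of $m$, let $F_m$ be the set given by Lemma B.1 for $B(m,r)$. Let $g$ be the first maximiser of $g(a-a')$ in a fixed enumeration of $F_m$. Then $g$ is a $\mathcal G$-measurable random functional. Given $\xi^s$, it takes at most $N_k^2$ values, which proves the entropy bound.

Apply Lemma B.1 to the two points in (B.3) and multiply by $\Lambda$. This gives $\|a-a'\|\le g(a-a')+4\Lambda\delta$. Since $f$ and $g$ are both $\mathcal G$-measurable,
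$$\begin{aligned}\mathbb Ef(\theta-\theta')=\mathbb Ef(a-a')&\le\mathbb E\|a-a'\|\\&\le\mathbb Eg(a-a')+4\delta\,\mathbb E\Lambda\le\mathbb Eg(\theta-\theta')+172c_0\delta.\qquad∎\end{aligned}$$

**Proof of Theorem 3.2.** We may assume that the right-hand side of (3.3) is finite. Choose $\delta_k>\varepsilon_k(n_k)$ for $k\le K$, and $\delta>e_{K+1}(\Theta)$.

Lemma B.1, applied to $\Theta$, gives a random functional $f$ with $H(f)\le2\log N_{K+1}$ and
$$\|\theta-\theta'\|\le f(\theta-\theta')+4\delta .$$
Apply Lemma B.2 for $k=K,K-1,\dots,0$, using consecutive blocks of $n_K,n_{K-1},\dots,n_0$ observations. The last functional is zero. For every finitely supported prior, we conclude that
$$\mathbb E\|\theta-\theta'\|\le172c_0\sum_{k=0}^K\delta_k+4\delta. \tag{B.4}$$

Let $\mathcal N\subset\Theta$ be a finite $\delta$-net. Drawing $\theta'$ and rounding it to $\mathcal N$ is a randomised estimator. Its Bayes risk is at most the right-hand side of (B.4) plus $\delta$.

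By domination, the randomised estimators with values in $\mathcal N$ form a weak-* compact convex subset of an $L^\infty$ space. The Bayes risk is affine and continuous in the estimator, and affine in the prior. By the minimax theorem [12], the minimum over estimators and the supremum over finitely supported priors can be exchanged. Letting the $\delta_k$ and $\delta$ decrease to their lower bounds proves (3.3).

If the seminorm is a maximum of at most $N_{K+1}^2$ functionals, start instead with the one that attains $\|\theta-\theta'\|$. A bounded $\Theta$ is then totally bounded, so $\mathcal N$ can be arbitrarily fine. This removes the last term.

For (3.4), take $K=\lceil\log_2(\bar\Delta n)\rceil$. Every ball $B(m,2^{K+1}/n)$ equals $\Theta$, so $e_{K+1}(\Theta)\le\varepsilon(n)$. If $n\ge K+1$, take $n_k=\lfloor n/(K+1)\rfloor$. By (3.2), $\varepsilon_k(n_k)\le2(K+1)\varepsilon(n)$, and (3.4) follows.

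If $n<K+1$, then $n$ is bounded in terms of $\bar\Delta$. A constant estimator suffices, because (3.2) with $k=0$ gives
$$\operatorname{diam}\Theta\le\bar\Delta\,n\,\varepsilon(n),\qquad n\ge1. \tag{B.5}$$
This completes the proof. ∎

**Proof of Corollary 3.3.** (i) The mixture $P_\pi$ has density $\bar\pi$, so (𝒞2) holds with $c_0=1$. Moreover, $h^2$ is convex and at most $2$. Hence (3.4) gives the upper bound.

For the lower bound, let $P_*$ be the reference probability measure. Put $\eta=(10\mathsf Mn)^{-3}$ and $\Lambda=2+\log(\mathsf M/\eta)\le10\mathsf Mn$. We use the inequality
$$\mathrm{KL}(P\|Q)\le\big(2+\log\|dP/dQ\|_\infty\big)h^2(P,Q)$$
from [4, Lemma 5], with $Q=(1-\eta)P_m+\eta P_*$. For $r=2^k/(25n\Lambda)$ and $\theta\in B(m,r)$, it yields
$$n\,\mathrm{KL}(P_\theta\|Q)\le n\Lambda(2r+4\eta)\le2^k/10 .$$
Lemma 3.1 and (3.2) give $R_n\ge\varepsilon(n)/(800\Lambda)$.

(ii) By monotonicity and (3.2), we may assume that $n$ is an integer. The model is then equivalent to $n$ independent copies of $\theta+\dot W$. For one copy, let $S$ be its evaluation at $v=\bar\pi-\bar\pi'$. Then $\mathbb E_\theta S=\langle v,\theta\rangle$ and $\mathbb E_\theta S^2\le(1+\mathsf M^2)|v|^2$. As in Proposition 2.2(ii), this gives (𝒞2) with $c_0=4(1+\mathsf M^2)$, and (3.4) applies. The relative entropy between two laws of the full observation is $n\Delta/2$, so Lemma 3.1 and (3.2) give the lower bound. ∎

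## C Proofs for Section 4

**Proof of Theorem 4.1.** *Lower bound.* Fix $k\ge0$ and $m\in\Theta$, and let $u'$ be a tilt corresponding to $m$. Put
$$\Lambda=1600A^3,\qquad r=\Lambda^{-1}\min(2^k/T,\,4A^2).$$
Since $\Delta\le4A^2$, (3.2) gives $e_k(B(m,2^k/T))\le\Lambda e_k(B(m,r))$.

Let $\theta\in B(m,r)$ have tilt $u$. As $r\le1/400$, Proposition 2.2(i) gives $\|\mu_u-\mu_{u'}\|_{\rm TV}\le1/25$. Let $\tilde\mu$ be the probability measure with density proportional to $\rho_u\wedge\rho_{u'}$. Then
$$\tilde\mu\le\tfrac{25}{24}\mu_u,\qquad\tilde\mu\le\tfrac{25}{24}\mu_{u'} .$$
Let $Q_\theta$ be the law on $[0,T]$ of the process with tilt $u$ and initial law $\tilde\mu$. The first inequality shows that $Q_\theta\le\frac{25}{24}\mathbb P_\theta$, and hence $\|Q_\theta-\mathbb P_\theta\|_{\rm TV}\le1/25$. The second bounds the relative entropy of the initial laws. By (2.4) and Proposition 2.2(i),
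$$\mathrm{KL}(Q_\theta\|\mathbb P_m)\le\log\tfrac{25}{24}+\tfrac{25}{24}\cdot8A^3Tr\le2^k/10 .$$
Lemma 3.1 now gives $R_T(\Theta)\ge\varepsilon(T;\Theta)/(32\Lambda)$.

*Upper bound.* For $T\le T_0$, a constant estimator suffices by (B.5). For larger $T$, put $\tau=1+3\kappa^{-1}\log T$ and $n=\lfloor T/\tau\rfloor$. Retain only the path segments on $[i\tau,i\tau+1]$ for $0\le i<n$. By the Markov property, (𝒜β) and Berbee's coupling [2], their joint law is within total variation distance $c_\kappa T^{-2}$ of $P_\theta^{\otimes n}$.

The family $(P_\theta)$ is dominated by $\int\mathbb P^x_0\,\lambda(dx)$, restricted to $[0,1]$. By Section 2.2, it satisfies (𝒞1) and (𝒞2) with $c_0=12A^2$ and $\bar\Delta=4A^2$. Apply the $\Theta$-valued estimators of Theorem 3.2 to the segments. This yields
$$R_T(\Theta)\le C(\log n)^2\varepsilon(n;\Theta)+c_\kappa T^{-2}\operatorname{diam}\Theta .$$
By (3.2), $\varepsilon(n;\Theta)\le C(\log T)\,\varepsilon(T;\Theta)$. The last term is absorbed using (B.5). This proves (i).

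*Adaptation.* We use the median device and Lepski's method [20]. At a cost of $c_\kappa T^{-2}$ in probability, we may treat the segments as independent. Split them into $q=\lceil24\log T\rceil$ groups of equal size, discarding any remainder.

For each $i$, (3.4) and (3.2) provide an estimator on each group whose risk over $\Theta_i$ is at most $r_i=C(\log T)^4\varepsilon(T;\Theta_i)$. The sequence $(r_i)$ is nondecreasing. Let $\hat\theta_i$ be one of these $q$ estimators that lies within $8r_i$ of more than half of them. If there is none, take the first.

Suppose $\theta\in\Theta_i$. By the inequalities of Markov and Hoeffding, more than half of the $q$ estimators are within $4r_i$ of $\theta$, except with probability $e^{-q/8}\le T^{-3}$. In that case $\|\hat\theta_i-\theta\|\le12r_i$.

Let $\hat\imath$ be the smallest index such that $\|\hat\theta_{\hat\imath}-\hat\theta_l\|\le24r_l$ for all $l>\hat\imath$. For $\theta\in\Theta_i$, except with probability $T^{-2}$, we have $\|\hat\theta_l-\theta\|\le12r_l$ for all $l\ge i$. Then $\hat\imath\le i$ and $\|\hat\theta_{\hat\imath}-\theta\|\le36r_i$. This proves (ii) for sufficiently large $T_0$. ∎

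**Proof of Corollary 4.2.** We have
$$\tfrac{\rho_*}2\|\theta-\theta'\|_2^2\le\Delta(\theta,\theta')\le\tfrac1{2\rho_*}\|\theta-\theta'\|_2^2, \tag{C.1}$$
and $\|\theta\|_2^2\le2A^2/\rho_*$. By (3.2), the two versions of $\varepsilon(T)$ are comparable. Combine Theorem 4.1(i) with Corollary 3.3(ii). ∎

**Proof of Proposition 4.3.** Let $L=\lfloor\log_2T\rfloor$, and let $\mathcal I$ be a disjoint union of sets $\mathcal I_l$ of size $2^l$, for $0\le l<L$. Choose disjoint intervals $S_i\subset\mathbb T$, $i\in\mathcal I$, of length $1/T$. For $x\in[-1,1]^{\mathcal I}$ consider the shear drift
$$u_x(y_1,y_2)=\Big(\sum_ix_i\mathbf 1_{S_i}(y_2),\ 0\Big).$$
The second coordinate of the process is a Brownian motion, and the dynamics commute with translations of the first. Hence $\rho\equiv1$. The pairs $(1,u_x)$ form a convex set $\Theta$, on which $\Delta=|x-x'|^2/(2T)$. Use the seminorm
$$\|x\|=\sum_l2^{-l}\sum_{i\in\mathcal I_l}|x_i| .$$

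Adjacent vertices of the cube give path laws with relative entropy $2$. Under the uniform prior on the vertices, Assouad's argument [27] shows that every coordinate is estimated with mean absolute error at least a universal constant. Thus $R_T(\Theta)\ge cL$.

On $B(m,2^k/T)$ we have $|x-m|^2\le2^{k+1}$. By Cauchy–Schwarz, the blocks $l\ge k-2$ contribute at most $2\sum_{l\ge k-2}2^{(k+1-l)/2}\le C$ to the diameter. In each block $l\le k-3$, divide the range of every coordinate into $2^{k-l}$ equal intervals. These blocks then contribute at most $\sum_{l\le k-3}2^{l-k+1}\le1$ to the diameter of each cell. The binary logarithm of the number of cells is at most
$$\sum_{0\le l\le k-3}2^l(k-l)\le\log_2N_k .$$
Hence $\varepsilon(T;\Theta)\le C+1$. It is positive by (B.5). ∎

**Proof of Proposition 4.4.** The quantity $\langle u,\mathsf DV(x)\rangle$ is bounded over $u\in U$ and $x\in D$. For the continuous part and the small jumps this follows from Cauchy–Schwarz. For the large jumps it follows from $|u^d|\le A$ and (𝒥1). By (2.2), $\mathcal L_uV\le-c_1V+c_3$ uniformly in $u$. Itô's formula and Fatou's lemma give
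$$P^u_tV\le e^{-c_1t}V+c_4,\qquad c_4=c_3/c_1 .$$

Using (𝒥2), choose $t$ and $\eta>0$ such that $e^{-c_1t}\le1/2$ and $\|P_t^0(x,\cdot)-P_t^0(y,\cdot)\|_{\rm TV}\le1-\eta$ for $x,y\in\{V\le5c_4\}$. Since $\mathbb E_u^x(L^u_t)^{-2}\le e^{A^3t}$, Cauchy–Schwarz gives $P^0_t(x,B)^2\le e^{A^3t}P_t^u(x,B)$. For such $x,y$ and every Borel set $B$, it follows that
$$P^u_t(x,B)+P^u_t(y,B^c)\ge\eta':=\tfrac12e^{-A^3t}\eta^2 .$$

We now use Harris' theorem in its quantitative form [14]. If a kernel $P$ satisfies $PV\le V/2+c_4$, and $\|P(x,\cdot)-P(y,\cdot)\|_{\rm TV}\le1-\eta'$ on $\{V\le5c_4\}$, then it has a unique invariant law $\mu$ and
$$\|P^n(x,\cdot)-\mu\|_{\rm TV}\le CV(x)e^{-cn},$$
with constants depending only on $c_4$ and $\eta'$.

Apply this to $P=P^u_t$. By uniqueness, its invariant law $\mu_u$ is invariant for the whole semigroup. Since $\mu_u(V)\le2c_4$, we obtain (𝒜β). Finally, $\mu_0P^u_s\ll\mu_0$ by Girsanov's theorem, and $\mu_0P_s^u\to\mu_u$ in total variation. Hence $\mu_u\ll\mu_0$. ∎

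**Proof of Theorem 4.5.** By (ℒ1), Proposition 4.4 applies with $V=1$, and $\mu_0$ is Lebesgue measure. Condition (ℒ1) also gives $\sup_{l\ne0}|e^{-\psi(l)}|<1$. Hence $\inf_{l\ne0}\operatorname{Re}\psi(l)>0$, and the $\varsigma_l$ are bounded.

*Each $(\rho,j_\rho)$ belongs to $\boldsymbol\Theta$.* Let $u=j_\rho/\rho$, and let $\rho_t$ be the density of $X_t$ under the tilt $u$ when $X_0$ has density $\rho$. Lebesgue measure is invariant for the reference process and $\mathbb E_0^x(L^u_t)^2\le e^{A^2t}$. Therefore $\|\rho_t\|_2^2\le\rho_*^{-2}e^{A^2t}$.

By Dynkin's formula and (4.1), the difference $w_t=\rho_t-\rho$ satisfies
$$\hat w_t(l)=\int_0^te^{-(t-s)\psi(l)}\,q_l\cdot\widehat{uw_s}(l)\,ds .$$
Since $|q_l|^2=2\operatorname{Re}\psi(l)$, Cauchy–Schwarz gives $|\hat w_t(l)|^2\le\int_0^t|\widehat{uw_s}(l)|^2ds$. Summing over $l$ yields $\|w_t\|_2^2\le A^2\int_0^t\|w_s\|_2^2ds$. By Gronwall's lemma $w=0$, so $\rho=\rho_u$.

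*Comparison of balls.* Let $\Theta=\{\theta\in\boldsymbol\Theta:\rho\in\mathcal C\}$, which is convex by Lemma 2.1. We have $\varsigma_l^2=|q_l|^2/|\psi(l)|^2$. Thus (4.1) and (C.1) give
$$\|\rho-\rho'\|^2_\psi\le\|j-j'\|_2^2\le C\Delta(\theta,\theta'),\qquad\theta,\theta'\in\Theta .$$
Conversely, (ℒ2), (C.1) and the boundedness of the $\varsigma_l$ give
$$\Delta\big((\rho,j_\rho),(\rho',j_{\rho'})\big)\le C\|\rho-\rho'\|_\psi^2 .$$
The loss depends only on $\rho$. By (3.2), $\varepsilon(T;\Theta)$ is therefore comparable to the quantity (3.1) for $\mathcal C$ with the divergence $\|\rho-\rho'\|_\psi^2$. Model (4.2) is the white noise model for this Hilbert norm, in which $\mathcal C$ is bounded. Theorem 4.1(i) and Corollary 3.3(ii) prove the main assertion.

Condition (ℒ1) holds in both special cases, because wrapped Gaussian and stable densities are continuous and positive. It remains to check (ℒ2) and compute the rate.

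*Case (i).* Here $\operatorname{Re}\psi(l)\asymp|\psi(l)|\asymp|l|^2$, so $\varsigma_l\asymp|l|^{-1}$. As $\nu$ has bounded support, we may write $\mathcal L_0$ with all jumps compensated and a constant drift $b'$. Integration by parts shows that (4.1) is solved by $j^d_\rho=0$ and
$$\sigma j^c_\rho(x)=\tfrac12\sigma\sigma^\top\nabla\rho(x)-b'\rho(x)-\int\!\!\int_0^1z\,\big(\rho(x-sz)-\rho(x)\big)\,ds\,\nu(dz).$$
Since $\int|z|^2\nu(dz)<\infty$, this linear map is bounded from Lipschitz functions to $L^\infty$, and from $H^1$ to $L^2$. This gives (ℒ2).

*Case (ii).* Here $\psi(l)=c|l|^\alpha-2\pi ib\cdot l$. Put $\hat j_\rho(0)=0$ and
$$\hat j_\rho(l)=\psi(l)\hat\rho(l)\,\bar q_l/|q_l|^2,\qquad l\ne0 .$$
This defines a real solution of (4.1) with $\|j_\rho-j_{\rho'}\|_2=\|\rho-\rho'\|_\psi$. Each of $\|\rho-1\|_\infty$, $\sup_x|j_\rho(x)|$ and $\sup_{x,z}|j^d_\rho(x,z)|$ is at most $C\sum_l|l||\hat\rho(l)|\le C'\mathsf L$. Thus (ℒ2) holds for small $\mathsf L$.

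We claim that $\sum_{0<|l|\le N}\varsigma_l^2\lesssim N^{d-a}$. If $b=0$ or $\alpha\ge1$, this follows from $\varsigma_l^2\asymp|l|^{-\alpha}$. Otherwise, each slab $p\le b\cdot l<p+1$ contains $O(N^{d-1})$ lattice points with $|l|\le N$. The shell $N/2\le|l|\le N$ therefore contributes at most
$$CN^{d-1}\sum_{p\in\mathbb Z}\frac{N^\alpha}{N^{2\alpha}+p^2}\le C'N^{d-1},$$
and summing over dyadic shells proves the claim.

In (4.2), the projection estimator thus has squared risk $O(N^{-2\beta}+N^{d-a}/T)$. The choice $N\asymp T^{1/(2\beta+d-a)}$ gives the upper bound.

For the lower bound, keep this $N$ and consider the frequencies with $N/2\le|l|\le N$ and $|b\cdot l|\le|b|N^\alpha$. Their number is of order $N^{d-a+\alpha}$, and each has $\varsigma_l^2\asymp N^{-\alpha}$. For small $c'$, the class $\mathcal C$ contains the hypercube with coefficients $\hat\rho(l)=\hat\rho(-l)=\pm c'\varsigma_lT^{-1/2}$ on these frequencies. Assouad's lemma gives a risk of order at least $(N^{d-a}/T)^{1/2}\asymp N^{-\beta}$. ∎

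## References

1. C. Amorino and A. Gloter. Minimax rate of estimation for invariant densities associated to continuous stochastic differential equations over anisotropic Hölder classes. arXiv:2110.02774.
2. H. C. P. Berbee. *Random Walks with Stationary Increments and Renewal Theory*. Mathematisch Centrum, Amsterdam, 1979.
3. L. Birgé. Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* 65 (1983).
4. L. Birgé and P. Massart. Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli* 4 (1998).
5. F. Chen, D. J. Foster, Y. Han, J. Qian, A. Rakhlin and Y. Xu. Assouad, Fano, and Le Cam with interaction: a unifying lower bound framework and characterization for bandit learnability. *NeurIPS* (2024).
6. O. Collier, L. Comminges and A. B. Tsybakov. Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* 45 (2017).
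7. A. Dalalyan and M. Reiß. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. *Probab. Theory Related Fields* 137 (2007).
8. S. Delattre, A. Gloter and N. Yoshida. Rate of estimation for the stationary distribution of stochastic damping Hamiltonian systems with continuous observations. *Ann. Inst. Henri Poincaré Probab. Stat.* 58 (2022).
9. N. Dexheimer, C. Strauch and L. Trottner. Mixing it up: A general framework for Markovian statistics. arXiv:2011.00308.
10. V. Divol, H. Guérin, D.-T. Nguyen and V. C. Tran. Measure estimation on a manifold explored by a diffusion process. Preprint, 2024.
11. D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II. *Ann. Statist.* 19 (1991).
12. K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39 (1953).
13. I. Gyöngy. Mimicking the one-dimensional marginal distributions of processes having an Itô differential. *Probab. Theory Related Fields* 71 (1986).
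14. M. Hairer, J. C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* 149 (2011).
15. J. Jacod and A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
16. A. Juditsky and A. Nemirovski. Nonparametric estimation by convex programming. *Ann. Statist.* 37 (2009).
17. A. Juditsky and A. Nemirovski. Near-optimality of linear recovery from indirect observations. *Math. Stat. Learn.* 1 (2018).
18. T. G. Kurtz and R. H. Stockbridge. Existence of Markov controls and characterization of optimal Markov controls. *SIAM J. Control Optim.* 36 (1998).
19. L. Le Cam. Convergence of estimates under dimensionality restrictions. *Ann. Statist.* 1 (1973).
20. O. V. Lepskii. Asymptotically minimax adaptive estimation, I. *Theory Probab. Appl.* 36 (1991).
21. J. C. Mattingly, A. M. Stuart and D. J. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. *Stochastic Process. Appl.* 101 (2002).
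22. A. Montanari. Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19 (2008).
23. M. Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. *IEEE Trans. Inform. Theory* 69 (2023).
24. G. Pisier. *The Volume of Convex Bodies and Banach Space Geometry*. Cambridge University Press, 1989.
25. Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
26. P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA* (2012).
27. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
28. Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* 27 (1999).
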